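\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hi}{\mathcal H}

\begin{document}

\title{On prime non-primitive algebras of separated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(E,C)$ be a separated graph of any cardinality, and let $K$ be a field. We determine when the Leavitt path algebra $L_K(E,C)$ is prime and when it is primitive, and we do the same for the full $C^*$-algebra $C^*(E,C)$. For ordinary graphs the two primitivity criteria are known to agree. For separated graphs they differ, and we identify the exact cardinal condition responsible for the difference.
\end{abstract}

\maketitle

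\section{Introduction, and the Primeness Theorem}

Must a prime ring be primitive? Kaplansky asked this for von Neumann regular rings, and Dixmier for $C^*$-algebras. The first counterexamples are due to Domanov \cite{Dom} and Weaver \cite{W}. Directed graphs explain both failures. Abrams, Bell and Rangaswamy \cite{ABR} proved that a Leavitt path algebra $L_K(E)$ is prime exactly when any two vertices have a common descendant (Condition (MT3)). It is primitive exactly when, in addition, every cycle has an exit (Condition (L)) and some countable set of vertices can be reached from every vertex (the Countable Separation Property, or CSP). Abrams and Tomforde \cite[Proposition 3.1, Theorem 3.8]{AT} showed that $C^*(E)$ is prime exactly when (MT3) and (L) hold, and primitive exactly when all three conditions hold.

The theorem of \cite{ABR} has been extended to effective Hausdorff ample groupoids \cite{St} and to ultragraphs \cite{DGN}. Here we extend it to the \emph{separated graphs} of Ara and Goodearl \cite{AG1,AG2}. Their algebras include the Leavitt algebras $L_K(m,n)$ and the group algebras of free groups, and they realize every conical abelian monoid as a monoid of projective modules. Their ideals are far from being controlled by vertices. The closest earlier results concern free products: see Formanek \cite{F} and Lichtman \cite{Li} for algebras, and Choi \cite{Ch}, B\'edos and Omland \cite{BO}, and Dykema and Torres-Ayala \cite{DT} for $C^*$-algebras. Torres-Ayala \cite{TA} treats certain residually finite-dimensional amalgams of finite-dimensional $C^*$-algebras. We make no finiteness, countability or residual assumption.

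A \emph{separated graph} $(E,C)$ is a directed graph $E=(E^0,E^1,r,s)$ together with a partition $C_v$ of $s^{-1}(v)$ into nonempty \emph{classes}, for each vertex $v$. We call it \emph{contracted} if every one-element class consists of a loop. Up to Morita equivalence this is no restriction (Lemma \ref{contract}). A vertex $v$ is \emph{separated} if $|C_v|\ge2$. Write $u\ge w$ if there is a path, possibly trivial, from $u$ to $w$. The \emph{core} is the subgraph formed by
$$H=\{w\in E^0 \mid u\ge w\text{ for some separated vertex }u\}$$
and all edges with source in $H$. We call $(E,C)$ \emph{linked} if its core is nonempty and connected as an undirected graph, and every vertex has a path into $H$. Finally, the \emph{dihedral graph} $D$ consists of a vertex which emits two classes of two edges each, ending at four distinct sinks.

\medskip
\noindent{\bf Theorem A.} {\it Let $(E,C)$ be a contracted separated graph and $K$ a field. Then $L_K(E,C)$ is primitive if and only if either
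\begin{enumerate}[\rm (i)]
\item the core is empty, and $E$ satisfies (MT3), (L) and CSP; or
\item $(E,C)$ is linked, and its core is not $D$.
\end{enumerate}}
\medskip

The core is empty precisely when $(E,C)$ is an ordinary graph, so (i) is the theorem of \cite{ABR}. No cardinality restriction appears in (ii). The $C^*$-algebra does impose one. Let $\kappa$ be the number of edges of the core, and for $w\in H$ put
$$d(w)=|C_w|+|\{g\in E^1\mid s(g)\in H,\ r(g)=w\}|.$$
We say that $(E,C)$ has the \emph{Hub Property} if $\kappa\le\aleph_0$, or if there is $S\subseteq H$ with $|S|<\kappa$ and $\sum_{w\in S}d(w)=\kappa$.

\medskip
\noindent{\bf Theorem B.} {\it Let $(E,C)$ be a contracted separated graph with nonempty core. Then $C^*(E,C)$ is prime if and only if {\rm (ii)} holds. It is primitive if and only if {\rm (ii)} and the Hub Property hold.}
\medskip

Together with \cite{ABR,AT} and Theorem \ref{prime}, this settles primeness and primitivity of both algebras for every separated graph.

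Several ideas are borrowed. Section 2 follows Formanek's comaximal left ideal method \cite{F}, with a change of field in the manner of Martindale \cite{M} and Passman \cite{P}. Leading-term arguments for related algebras occur in \cite{HP}. Perturbing a representation by unitaries to shrink its commutant goes back to \cite{Ch,DT}. The counting in Proposition \ref{necessary} adapts an argument of \cite{AT}.

\begin{defn}[\cite{AG1,AG2}]
The $K$-algebra $L=L_K(E,C)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to $s(e)e=e=er(e)$, $r(e)e^*=e^*=e^*s(e)$, and
$$e^*f=\delta_{e,f}\,r(e)\quad(e,f\text{ in the same class}),\qquad
v=\sum_{e\in Z}ee^*\quad(Z\in C_v\text{ finite}).$$
The algebra $A=C^*(E,C)$ is the universal $C^*$-algebra for these relations, the vertices being projections.
\end{defn}

Both algebras have an involution, so left and right primitivity agree. Primeness and primitivity are Morita invariant, and they pass to nonzero corners and hereditary $C^*$-subalgebras. Also, a prime ring with a primitive corner is primitive \cite[Theorem 1]{LRS}.

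\begin{lem}\label{contract}
Choose a maximal forest in the undirected graph formed by the edges of the one-element classes. Collapse each tree to a vertex, keeping all other edges and classes. The resulting separated graph $(\bar E,\bar C)$ is contracted, and its two algebras are full corners of those of $(E,C)$.
\end{lem}

\begin{proof}
The first claim follows from maximality. Choose a root in each tree, and let $[w]$ be the root of the tree of $w$. Let $\gamma_w$ be the product of edges and ghost edges along the tree from $[w]$ to $w$. Then $\gamma_w\gamma_w^*=[w]$ and $\gamma_w^*\gamma_w=w$, so the corner at the roots is full. The assignment $\bar e\mapsto\gamma_{s(e)}e\gamma_{r(e)}^*$ defines a homomorphism from the algebra of $(\bar E,\bar C)$ onto this corner. To see that it is injective, compose it with the homomorphism
$$w\mapsto[w]\otimes\varepsilon_{w,w},\qquad e\mapsto\bar e\otimes\varepsilon_{s(e),r(e)},$$
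where the $\varepsilon_{u,w}$ are matrix units and $\bar e$ means $[s(e)]$ for a forest edge.
\end{proof}

\emph{From now on $(E,C)$ is contracted and has nonempty core.}

A \emph{word} is a composable string of real edges $e$ and ghost edges $e^*$; vertices are the words of length $0$. Fix a \emph{special} edge in each finite class. A word is \emph{reduced} if it has no subword $e^*f$ with $e,f$ in the same class, and no subword $ee^*$ with $e$ special. The reduced words form a basis of $L$ \cite[Corollary 2.8]{AG1}, and rewriting a word in this basis does not increase its length.

Once a reduced word passes along a ghost edge to a vertex outside $H$, all its later letters are ghost edges, so it never enters $H$ again. Hence:
\begin{equation}\label{corner}
\text{a reduced word ending in $H$ is a real path followed by a word in the core.}
\end{equation}
In particular, reduced words between vertices of $H$ lie in the core.

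Filter $L$ by length, and let $G$ be the associated graded algebra, which has the same basis. For $0\ne a\in L$, let $\bar a\in G$ be its part of top degree $\deg a$. If $\bar a\bar b\ne0$, then $\overline{ab}=\bar a\bar b$.

For each class $Z$ fix a closed reduced word $x_Z$, as follows. If $Z=\{g\}$, put $x_Z=g$. Otherwise put $x_Z=gg^*$ for some non-special $g\in Z$. Let $\gamma,\delta$ be composable reduced words. The relations give two rules, which we use constantly.
\begin{enumerate}[(R1)]
\item If the adjacent letters of $\gamma$ and $\delta$ come from different classes, then $\gamma\delta$ is reduced.
\item If $\gamma$ ends with some $x_Z$, or $\delta$ begins with some $x_Z$, then $\gamma\delta$ is either reduced or zero in $G$.
\end{enumerate}

Let $v$ be separated and let $X\ne Y$ in $C_v$. Write $x=x_X$, $y=x_Y$ and $B=vLv$. Call a nonzero homogeneous element of $vGv$ \emph{straight} if all its words begin with $x$ and end with $y$. Straight elements multiply by concatenation, so their products are straight.

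\begin{lem}\label{pad}
If $0\ne a\in Gv$ is homogeneous, then $a\rho\ne0$ for some $\rho\in\{y,xy\}$. If moreover $a\in vGv$, then $\lambda a\rho$ is straight for some $\lambda\in\{x,xy\}$. Consequently every nonzero ideal of $B$ contains an element $b$ with $\bar b$ straight, and $B$ is prime.
\end{lem}

\begin{proof}
If $ay=0$, then no word of $a$ can be followed by $y$. So all of them can be followed by $x$, and $axy\ne0$. The same argument works on the left. The last sentence follows since products of straight elements are nonzero.
\end{proof}

\begin{thm}\label{prime}
The algebra $L$ is prime if and only if $(E,C)$ is linked. If $A$ is prime, then $(E,C)$ is linked.
\end{thm}

\begin{proof}
If $L$ or $A$ is prime, then any two vertices are joined by a reduced word. By \eqref{corner}, $(E,C)$ is linked.

Conversely, let $(E,C)$ be linked and $0\ne a\in L$. Put $\Sigma=\{w\mid aLw\ne0\}$. We show that $H\subseteq\Sigma$.

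Suppose first that $\Sigma\cap H=\emptyset$. For $b\in L$, let $m(b)$ be the greatest length of a word of $b$ ending in a ghost edge, or $0$ if there is none. Choose $w$ and $0\ne b\in aLw$ with $m(b)$ minimal. Then $w\notin H$, so $w$ emits exactly one class. If $m(b)=0$, then $b\mu\ne0$ for a path $\mu$ from $w$ into $H$, which is impossible. So $m(b)>0$. Write $b=b_0+\sum_i b_ie_i^*$ with $m(b_0)=0$ and the $e_i$ distinct. Minimality gives $be=0$ for all $e\in s^{-1}(w)$. If $s^{-1}(w)$ is finite, then $b=\sum bee^*=0$. Otherwise, taking $e$ different from all $e_i$ gives $b_0=0$, and then $b_i=be_i=0$. This contradiction shows that $\Sigma$ meets $H$.

If $u\ge w\in\Sigma$, then $u\in\Sigma$, because $b\mu^*\mu=b$ for $b\in Lr(\mu)$. Next let $u\in\Sigma$ be separated, let $0\ne b\in aLu$, and let $\mu$ be a nontrivial path from $u$. Apply Lemma \ref{pad} at $u$, choosing $Y$ not to contain the first edge of $\mu$. Then $\bar b\rho\mu\ne0$, so $r(\mu)\in\Sigma$. These two facts show that an edge of the core with one endpoint in $\Sigma$ has both endpoints there. Hence $H\subseteq\Sigma$.

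Applying this on both sides, we see that every nonzero ideal of $L$ meets the prime ring $B$ nontrivially. So $L$ is prime.
\end{proof}

\section{Primitive Leavitt path algebras of separated graphs}

In this section we prove Theorem A. The point is that, unless the core is $D$, there are enough closed words at $v$ to assign independent elements to all the ideals of $B$.

Let $g$ be an edge of the core. Choose a shortest path $\mu_0$ from a separated vertex $u$ to $s(g)$, and put $\mu=\mu_0g$. The edges of $\mu$ have distinct sources. Choose $Z\in C_u$ not containing the first edge of $\mu$, and define
$$z_g=\mu^*x_Z\mu .$$
This is a closed reduced word at $r(g)$. No edge of $Z$ occurs in $\mu$, and $g$ is involved only in the first and last letters of $z_g$.

Until the proof of Theorem A, assume that the core is connected and is not $D$. Fix a separated vertex $v$ and classes $X,Y$ as above, taking $X$ to have one element if $C_v$ contains such a class.

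\begin{lem}\label{cases}
Some closed reduced word $t$ at $v$ is not a subword of any power of $xy$.
\end{lem}

\begin{proof}
In each case below we assume that the earlier ones fail. The list will be used again in Section 3.
\begin{enumerate}[(a)]
\item $X=\{e\}$. Take $t=e^*$.
\item There is a third class $Z\in C_v$. Take $t=x_Z$.
\item One of $X,Y$ has at least three edges. Take $t=gg^*$, where $g$ is a non-special edge of that class not occurring in $xy$.
\end{enumerate}
Now $C_v=\{X,Y\}$ and $|X|=|Y|=2$, so that $xy$ has the form $e_1e_1^*f_1f_1^*$.
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item For some $e\in X\cup Y$, the vertex $r(e)$ is not a sink. There is $Z\in C_{r(e)}$ with $e\notin Z$. Take $t=ex_Ze^*$.
\item Two distinct edges $e,g\in X\cup Y$ have the same range. Take $t=eg^*$.
\item In the remaining case $v$ and its descendants form a copy of $D$. By our assumption on the core, some edge $g$ of the core enters this copy from outside. Take $t=z_g$ if $r(g)=v$, and $t=ez_ge^*$ if $r(g)=r(e)$ with $e\in X\cup Y$. The class $Z$ used in $z_g$ does not belong to $C_v$.\qedhere
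\end{enumerate}
\end{proof}

Let $\mathcal W$ be the infinite set of closed reduced words at $v$.

\begin{lem}\label{code}
There are distinct straight words $\alpha,\beta$ of equal length. Moreover, there is a set $T$ of $|\mathcal W|$ straight words, none of which is a suffix of another.
\end{lem}

\begin{proof}
By Lemma \ref{pad}, the word $t$ is a subword of a straight word $t'$. Put $\alpha=(xy)^{|t'|}$ and $\beta=(t')^{|xy|}$; these differ by Lemma \ref{cases}. Padding as in Lemma \ref{pad} is a finite-to-one map on $\mathcal W$, so there are $|\mathcal W|$ straight words. Let $T$ consist of the words $\gamma\beta\alpha^{|\gamma|}$ with $\gamma$ straight. Suppose one is a suffix of another. Reading blocks of length $|\alpha|$ from the right shows that the two words $\gamma$ have equal length. Hence they are equal.
\end{proof}

Let $k$ be the prime field of $K$, and let $B_k$ be the $k$-span of $\mathcal W$. Then $B=K\otimes_kB_k$.

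\begin{lem}\label{field}
Every nonzero ideal $J$ of $B$ contains a nonzero element of $B_k$.
\end{lem}

\begin{proof}
We first claim that if $a,b\in B_k$ are nonzero and $a\omega b=b\omega a$ for all $\omega\in B_k$, then $b\in ka$. It suffices to prove that $\bar b\in k\bar a$ for all such pairs. Indeed, subtracting a multiple of $a$ from $b$ then lowers its degree and preserves the hypothesis, so the difference must be zero.

Put $n=|\deg a-\deg b|$ and $\tau=\alpha^n\beta$. Let $\gamma,\delta\in\mathcal W$ have lengths $\deg a$ and $\deg b$. For some $\omega\in\{\tau,y\tau,\tau x,y\tau x\}$ the word $\gamma\omega\delta$ is reduced. Its coefficient in $\bar a\omega\bar b=\bar b\omega\bar a$ is $\bar a(\gamma)\bar b(\delta)$, where $\bar a(\gamma)$ denotes the coefficient of $\gamma$ in $\bar a$.

Suppose $n>0$, and choose $\gamma,\delta$ making this coefficient nonzero. Then $\gamma\omega\delta$ contains two occurrences of $\omega$ at distance $n$. So $\tau$ has period $n$, hence period $n|\alpha|$, which forces $\alpha=\beta$. Therefore $n=0$. Comparing coefficients now gives $\bar a(\gamma)\bar b(\delta)=\bar b(\gamma)\bar a(\delta)$ for all $\gamma,\delta$, and the claim follows.

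Choose $0\ne c=\sum_{i=1}^m k_ia_i\in J$, with $k_i\in K$, $a_i\in B_k$ and $m$ minimal. Both the $k_i$ and the $a_i$ are linearly independent over $k$. For $\omega\in B_k$, the element $c\omega a_1-a_1\omega c$ of $J$ has a shorter expression, so it vanishes. Thus $a_i\omega a_1=a_1\omega a_i$ for all $i$. By the claim $m=1$, and $a_1\in J$.
\end{proof}

\begin{prop}\label{Bprim}
The ring $B$ is primitive.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the set of nonzero $b\in B_k$ with $\bar b$ straight. By Lemmas \ref{field} and \ref{pad}, every nonzero ideal of $B$ meets $\mathcal P$. Since $k$ is countable, there is an injection $b\mapsto\tau_b$ from $\mathcal P$ into $T$. Put
$$c_b=b\tau_bxy+yb\tau_bx,\qquad M=\sum_{b\in\mathcal P}B(v-c_b).$$
The left ideal $M$ is comaximal with every nonzero ideal of $B$. If $M\ne B$, then $B/M'$ is simple and faithful for any maximal left ideal $M'\supseteq M$. So it remains to show that $v\notin M$.

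Let $0\ne a\in B$. Every word of $\bar a$ can be followed by $x$ or by $y$. Hence at least one of $\bar a\bar b\tau_bxy$ and $\bar ay\bar b\tau_bx$ is nonzero. Their words end in letters from different classes, so $\bar a\bar c_b\ne0$. Every word of $\bar a\bar c_b$ ends in $\tau_bxy$ or in $\tau_bx$. By the choice of $T$, products of this form belonging to different $b$ have no word in common.

Thus a nonempty finite sum $\sum a_b(v-c_b)$ with all $a_b\ne0$ has degree $\max(\deg a_b+\deg c_b)>0$. So it is not $v$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \cite{ABR} we may assume that the core is nonempty. If (ii) holds, then $L$ is prime by Theorem \ref{prime} and has a primitive corner by Proposition \ref{Bprim}. So $L$ is primitive.

Conversely, if $L$ is primitive, then $(E,C)$ is linked by Theorem \ref{prime}. Suppose that the core is $D$. By \eqref{corner}, $B$ has as a basis the alternating words in the idempotents $x$ and $y$. The element $(x-y)^2$ is central, and $v,x,y,xy$ span $B$ over $K[(x-y)^2]$. So $B$ satisfies a polynomial identity. It is not simple, since $x,y\mapsto0$ defines a homomorphism onto $K$. By Kaplansky's theorem on primitive PI rings, $B$ is not primitive. This is a contradiction.
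\end{proof}

\section{Primitive $C^*$-algebras of separated graphs: the countable case}

A nondegenerate representation $\pi$ of $A$ consists of Hilbert spaces $\Hi_w$ and isometries $\pi(e)\colon\Hi_{r(e)}\to\Hi_{s(e)}$. The ranges in each class are mutually orthogonal, and they span $\Hi_{s(e)}$ if the class is finite. Such data exist with all $\Hi_w$ of one sufficiently large infinite dimension. In particular, every vertex is nonzero in $A$.

We first dispose of the vertices outside the core. Let $A_H$ be the $C^*$-algebra of the core.

\begin{lem}\label{reduce}
Suppose that every vertex has a path into $H$. Then $A$ is prime (respectively, primitive) if and only if $A_H$ is.
\end{lem}

\begin{proof}
Let $\sigma$ be a faithful nondegenerate representation of $A_H$. For $w\notin H$ put $\Hi_w=\bigoplus_\mu\mu\otimes\Hi_{r(\mu)}$, where $\mu$ runs over the paths from $w$ whose last vertex is their only vertex in $H$. Let the edges outside the core act by prefixing. This gives a representation $\tilde\sigma$ of $A$. It shows, together with \eqref{corner}, that $A_H$ embeds as a hereditary subalgebra of $A$. This proves the forward implications.

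We claim that $\tilde\sigma$ is faithful. Put $\mathcal A=A_H\oplus c_0(E^0\setminus H)$, and consider the Hilbert module $\mathcal X=\bigoplus_{s(e)\notin H}r(e)\mathcal A$. Let $A_H$ act on the left as zero, and let $w\notin H$ act as the projection onto the summands with $s(e)=w$. Each $w\notin H$ emits exactly one class. So Katsura's ideal $J_{\mathcal X}$ is generated by the finite emitters outside $H$, and the relations of the Cuntz--Pimsner algebra $\mathcal O_{\mathcal X}$ are those of $A$. By \cite[Theorem 6.4]{Kat}, a covariant representation which is injective on $\mathcal A$ and admits a gauge action is faithful on $\mathcal O_{\mathcal X}$. Now $\tilde\sigma$ is injective on $\mathcal A$, since no $\Hi_w$ is zero. The unitaries $\mu\otimes\xi\mapsto e^{i\theta|\mu|}\mu\otimes\xi$ implement a gauge action. This proves the claim.

The spaces $\Hi_w$ with $w\in H$ generate $\tilde\sigma$. Hence $\tilde\sigma$ is irreducible if $\sigma$ is. Also, for $0\ne h\in A$ there are paths $\mu,\nu$ ending in $H$ with $0\ne\mu^*h\nu\in A_H$. Hence $A$ is prime if $A_H$ is.
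\end{proof}

\emph{Until the proof of Theorem B, assume that $E$ equals its core, is connected, and is not $D$.}

A \emph{switch at $w$} is a word $z$ of the form $x_Z$ with $Z\in C_w$, or of the form $z_g=\mu^*x_Z\mu$ with $r(g)=w$. Its \emph{handle} is the class $Z$ in the first case, and the edge $g$ in the second.

\begin{lem}\label{switch}
Let $z$ be a switch at $w$, and let $\pi$ be a representation.
\begin{enumerate}[\rm(1)]
\item If $\pi(z)$ is not a scalar on $\Hi_w$, and $\xi,\eta\in\Hi_w$ are nonzero and orthogonal, then $\pi$ can be changed on the handle alone so that $\langle\pi(z)\xi,\eta\rangle\ne0$.
\item If all the vertex spaces are infinite-dimensional, then $\pi$ can be changed on $Z$ alone so that $\pi(z)$ is not a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A non-scalar operator has a nonzero matrix coefficient on some orthonormal pair. So some unitary conjugate $W\pi(z)W^*$ has the required property. If $z=z_g$, we obtain this conjugate by replacing $\pi(g)$ by $\pi(g)W^*$. If $z=x_Z$, replace $\pi(e)$ by $W\pi(e)$ for all $e\in Z$, or by $W\pi(e)W^*$ when $Z=\{e\}$.

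(2) If $|Z|\ge2$, then $\pi(x_Z)$ is already non-scalar. If $|Z|=1$, it can be chosen to be any unitary. For $z=z_g$, now apply (1) to $x_Z$ and two orthonormal vectors in the range of $\pi(\mu)$.
\end{proof}

Call a pair of projections $p,q$ \emph{simple} if the space is an orthogonal sum of invariant planes $V_n$ on which $p,q$ are noncommuting projections of rank one, with the numbers $\operatorname{tr}(pq|_{V_n})$ pairwise distinct (compare \cite{Hal}). The $V_n$ are then the eigenspaces of $(p-q)^2$. Call a unitary \emph{simple} if the space is an orthogonal sum of one-dimensional eigenspaces $V_n$. In either case, every closed reducing subspace is a sum of some of the $V_n$.

\begin{lem}\label{simple}
Let $\Hi$ be separable and infinite-dimensional, and give its unitary group the strong topology. The simple unitaries are dense. If $p,q$ are projections of infinite rank and corank, then the unitaries $W$ for which $p,WqW^*$ is a simple pair are dense.
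\end{lem}

\begin{proof}
Let $U$ be unitary and let $F$ be a finite-dimensional subspace. Choose a unitary of $F+UF$ which agrees with $U$ on $F$, and perturb it to have distinct eigenvalues. Extend it diagonally, with new distinct eigenvalues. This proves the first statement.

For the second, after conjugating $q$ it suffices to approximate the identity on a finite-dimensional $q$-invariant subspace $F$. Choose a $p$-invariant subspace $F'\supseteq F$ of dimension $2m$ on which $p$ has rank $m\ge\dim F$. Extend $q|_F$ to a projection $q_1$ of rank $m$ on $F'$.

For a unitary $W_2$ of $F'$, the pair $p,W_2q_1W_2^*$ is simple on $F'$ exactly when $pW_2q_1W_2^*p$ has $m$ distinct eigenvalues in $(0,1)$ on $pF'$. This is the nonvanishing of a nonzero real-analytic function on a connected group. So it holds for some $W_2$ arbitrarily close to $1$. Extend $W_2$ by the identity, and extend $q_1$ to $F'^\perp$ so that the whole pair is simple. There is a unitary $W_1$ fixing $F$ pointwise with $W_1qW_1^*=q_1$. Take $W=W_2W_1$.
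\end{proof}

\begin{prop}\label{countable}
If $E$ is countable, then $A$ is primitive.
\end{prop}

\begin{proof}
A separable prime $C^*$-algebra is primitive \cite{Dix}. So it suffices, given nonzero $h_1,h_2\in A$, to find an irreducible representation which kills neither.

\emph{Step 1: a space of representations.} Fix separable infinite-dimensional spaces $\Hi_w$. Let $\Omega$ be the set of representations on them in which the ranges of \emph{every} class span the source space. Thus $\Omega$ is the product, over all classes $Z\in C_w$ and all $w$, of the sets of unitaries $\bigoplus_{e\in Z}\Hi_{r(e)}\to\Hi_w$. With the strong topologies it is a Polish space, and $\pi\mapsto\pi(a)\xi$ is continuous for all $a$ and $\xi$.

Let $a$ be a linear combination of words. Take a faithful representation on the spaces $\Hi_w$, and redefine it on the edges of infinite classes which do not occur in $a$. In this way we get $\pi\in\Omega$ with $\|\pi(a)\|=\|a\|$. By density, $\sup_{\pi\in\Omega}\|\pi(a)\|=\|a\|$ for every $a\in A$. Since $\Omega$ is closed under direct sums up to equivalence, the open set
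$$O=\{\pi\in\Omega\mid\pi(h_1)\ne0,\ \pi(h_2)\ne0\}$$
is nonempty.

\emph{Step 2: freezing $x$ and $y$.} Choose $v,X,Y$ as for Lemma \ref{cases}. By Lemma \ref{simple} there is $\pi_0\in O$ such that, in case (a), $\pi_0(x)$ is a simple unitary and, in the other cases, $p=\pi_0(x)$ and $q=\pi_0(y)$ form a simple pair. Let $\Hi_v=\bigoplus V_n$ be the corresponding decomposition, with projections $P_n$. Let $\Omega_0$ be the set of $\pi\in\Omega$ agreeing with $\pi_0$ on $x$ in case (a), and on $x$ and $y$ otherwise.

The space $\Omega_0$ is again a countable product of sets of unitaries between fixed Hilbert spaces. Any two of its points are joined by a path $\pi_\theta$ which has the form $e^{i\theta S}U$ in each factor, with $S$ bounded and self-adjoint. For each word $t$, the function $\theta\mapsto\pi_\theta(t)$ is real-analytic. Hence the open set
$$\{\pi\in\Omega_0\mid P_n\pi(t)P_m\ne0\}$$
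is dense whenever it is nonempty.

\emph{Step 3: connecting the $V_n$.} Given $n\ne m$, we find a closed word $t$ at $v$ for which this set is nonempty. We go through the cases of Lemma \ref{cases}, using $t=y$ in case (a) and the listed word otherwise. Outside case (a), the ranges of $p$, $1-p$, $q$ and $1-q$ each meet every $V_n$ nontrivially.

In (a), (b) and the first alternative of (f), $t$ is a switch at $v$. The changes in Lemma \ref{switch} stay within $\Omega_0$, so that lemma applies.

In (c), say with $g\in X$, the operator $\pi(t)$ can be any projection of infinite rank and corank in $(1-p)\Hi_v$. This suffices.

In (d) and the second alternative of (f), we have $t=eze^*$, where $z$ is a switch not involving $e$. We can arrange within $\Omega_0$ that $\pi(z)$ is non-scalar: use Lemma \ref{switch}(2), noting that no change is needed if $z$ is $x$ or $y$. Replacing $\pi(e)$ by $\pi(e)W$ conjugates $\pi(t)$ by an arbitrary unitary of the range of $\pi(e)$. That range meets both $V_n$ and $V_m$, so a suitable $W$ works.

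In (e), choose $\pi(e)$ and $\pi(g)$, keeping their ranges, so that they send one unit vector into $V_n$ and $V_m$ respectively.

\emph{Step 4: reaching the other vertices.} Let $u\ne v$ be separated, and let $\mu$ be a nontrivial path from $u$ without repeated vertices. Choose $Z\in C_u$ not containing its first edge, and put $P=\pi(\mu\mu^*)$. Consider the condition
\begin{equation}\label{span}
P\Hi_u+\pi(x_Z)P\Hi_u\quad\text{is dense in }\Hi_u .
\end{equation}
It defines a $G_\delta$ subset of $\Omega_0$. The first edge of $\mu$ is not a loop, so its class has at least two edges. Hence $P$ has infinite rank and corank. Also $P$ is independent of the factor of $\Omega_0$ indexed by $Z$. Condition \eqref{span} holds if $|Z|\ge2$ and the pair $P,\pi(x_Z)$ is simple. It also holds if $|Z|=1$ and the pair $P,\pi(x_Z)P\pi(x_Z)^*$ is simple. Varying only that factor, we see from Lemma \ref{simple} that this $G_\delta$ set is dense.

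\emph{Step 5: irreducibility.} By Baire's theorem, some $\pi\in O\cap\Omega_0$ satisfies all the countably many conditions of Steps 3 and 4. Let $Q=\bigoplus Q_w$ be a projection commuting with $\pi(A)$. Then $Q_v$ is a sum of some of the $P_n$, so it is $0$ or $1$ by Step 3. Replacing $Q$ by $1-Q$ if necessary, assume $Q_v=0$.

The set $\Sigma=\{w\mid Q_w=0\}$ is closed under passing to descendants. If a separated vertex $u\notin\Sigma$ had a path into $\Sigma$, then \eqref{span} for a shortest such path would give $Q_u=0$. Since every vertex lies below a separated one, an edge with one endpoint in $\Sigma$ therefore has both there. As $E$ is connected, $Q=0$.
\end{proof}

\section{Primitive $C^*$-algebras of arbitrary separated graphs: \\ the Hub Property}

We keep the assumptions of the preceding section, and now let $\kappa=|E^1|$ be uncountable. For a subgraph $F$, let $A_F$ be the $C^*$-subalgebra generated by its vertices and edges, and let $|F|$ be their number. Every element of $A$ lies in $A_F$ for some countable $F$.

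\begin{prop}\label{Aprime}
The algebra $A$ is prime.
\end{prop}

\begin{proof}
Let $h_1,h_2\in A$ be nonzero. By a closing-off argument there is a countably infinite connected subgraph $F$ with $h_1,h_2\in A_F$ such that:
\begin{itemize}
\item every finite class meeting $F$ is contained in $F$;
\item every infinite class meeting $F$ meets it in an infinite set;
\item with the induced classes $C_F$, the graph $F$ equals its own core.
\end{itemize}
By Proposition \ref{countable}, $C^*(F,C_F)$ is prime. It suffices to show that the natural surjection $C^*(F,C_F)\to A_F$ is injective.

Take a faithful separable representation of $C^*(F,C_F)$. Add a summand in which all vertex spaces have dimension $\kappa$, and in which the ranges of each infinite class leave a complement of dimension $\kappa$. Assign spaces of dimension $\kappa$ to the remaining vertices of $E$. There is then room to define all remaining edges, so the representation extends to $A$.
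\end{proof}

\begin{prop}\label{necessary}
If $A$ is primitive, then $(E,C)$ has the Hub Property.
\end{prop}

\begin{proof}
Suppose that the Hub Property fails. Then $d(w)<\kappa$ for every $w$. If $\kappa$ is singular, we even have $\sup_w d(w)<\kappa$, since otherwise a set $S$ of $\operatorname{cf}\kappa$ vertices would witness the property.

Let $\pi$ be irreducible, and let $\Xi_0$ consist of one nonzero vector in some $\Hi_w$. Let $\Xi_{n+1}$ consist of all nonzero vectors $\pi(e)\xi$ and $\pi(e^*)\xi$ with $\xi\in\Xi_n$. By Bessel's inequality, $\pi(e^*)\xi\ne0$ for only countably many edges of any one class. So a vector of $\Hi_w$ has at most $d(w)+\aleph_0$ successors.

It follows that $\Xi=\bigcup_n\Xi_n$ has fewer than $\kappa$ elements. If $\kappa$ is regular this is immediate by induction, and if $\kappa$ is singular then $|\Xi|\le\aleph_0+\sup_wd(w)$. By irreducibility $\Xi$ spans a dense subspace, so $S=\{w\mid\Hi_w\ne0\}$ has fewer than $\kappa$ elements. Hence $\sum_{w\in S}d(w)<\kappa$, and some edge has its range outside $S$. Thus $\pi$ kills a vertex and is not faithful.
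\end{proof}

For the converse we build a pure state by transfinite induction. Write $\pi_\varphi$ for the GNS representation of a state $\varphi$. The condition $\pi_\varphi(h)\ne0$ says that $\varphi(c^*h^*hc)>0$ for some $c$, so it persists when $\varphi$ is extended.

\begin{lem}\label{extend}
Let $\varphi$ be a pure state of $A_F$. Suppose that $w\in A_F$ is a vertex with $\pi_\varphi(w)\ne0$ and $d(w)>|F|+\aleph_0$. Let $0\ne h\in A$. Then one can add countably many vertices and edges to $F$, obtaining $F'$ with $h\in A_{F'}$, so that $\varphi$ has a pure extension $\varphi'$ to $A_{F'}$ with $\pi_{\varphi'}(h)\ne0$.
\end{lem}

\begin{proof}
By Proposition \ref{Aprime}, $hbw\ne0$ for some $b\in A$. Make a countable enlargement $F_1$ of $F$ with $h,b\in A_{F_1}$. Since $d(w)>|F_1|+\aleph_0$, there is a switch $z$ at $w$ whose handle is disjoint from $F_1$.

Let $\pi=\pi_1\oplus\pi_2$. Here $\pi_1$ is the GNS representation, with cyclic vector $\xi$, of a state of $A$ extending $\varphi$, and $\pi_2$ is faithful. By Lemma \ref{switch}(2), $z\notin\mathbb Cw$, so $\pi(z)$ is non-scalar. Choose $c\in A_F$ with $\eta=\pi(wc)\xi\ne0$. Choose $\zeta_0$ in the second summand with $\zeta=\pi(wb^*h^*)\zeta_0\ne0$.

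The vectors $\eta,\zeta\in\Hi_w$ are orthogonal. By Lemma \ref{switch}(1), there is a representation $\pi'$ which agrees with $\pi$ on $A_{F_1}$ and satisfies $\langle\pi'(z)\eta,\zeta\rangle\ne0$. Thus $a=hbzc$ satisfies $\pi'(a)\xi\ne0$. Obtain $F'$ from $F_1$ by adding the edges of $z$ and their endpoints.

Since $\varphi$ is pure, its state extensions to $A_{F'}$ form a weak$^*$ compact face of the set of positive functionals of norm at most one. The vector state of $\xi$ in $\pi'$ lies in this face and is positive on $a^*a$. By the Krein--Milman theorem, some extreme point $\varphi'$ of the face is also positive on $a^*a$. It is a pure state, and $\pi_{\varphi'}(h)\ne0$.
\end{proof}

\begin{prop}\label{sufficient}
If $(E,C)$ has the Hub Property, then $A$ is primitive.
\end{prop}

\begin{proof}
Let $S$ witness the Hub Property. As $|S|<\kappa$, we have $\sup_{w\in S}d(w)=\kappa$. Choose $w_0\in S$ with $d(w_0)>|S|+\aleph_0$.

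List as $(h_i)_{i<\kappa}$ the nonzero elements $(a-\frac13)_+$, where $a$ is a self-adjoint $\mathbb Q(\sqrt{-1})$-linear combination of words. Every nonzero closed ideal contains some $h_i$: take $a$ within distance $\frac13$ of a positive element of norm one in the ideal.

We construct an increasing chain of subgraphs with compatible pure states, beginning with the state of $\mathbb Cw_0$. At limit stages we take unions. The resulting state is pure because its restrictions to the earlier algebras are pure.

First apply Lemma \ref{extend} with $w=w_0$, taking for $h$ each vertex of $S$ in turn. The subgraphs have size at most $|S|+\aleph_0<d(w_0)$, so this is permitted. Afterwards the GNS representation is nonzero on every vertex of $S$.

Next apply the lemma to each $h_i$ in turn. At stage $i$ the subgraph has size at most $|S|+|i|+\aleph_0<\kappa$, so some $w\in S$ satisfies the hypothesis. Finally, extend the resulting state to a pure state of $A$. Its GNS representation kills no $h_i$, and so is faithful.
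\end{proof}

\begin{proof}[Proof of Theorem B]
If $A$ is prime, then $(E,C)$ is linked by Theorem \ref{prime}. By Lemma \ref{reduce} we may therefore assume that $E$ is connected and equals its core.

If $E=D$, then $(x-y)^2$ is central in $vAv$. It takes the values $0$ and $1$ in representations with $\Hi_v=\mathbb C$. Thus $vAv$ has nontrivial center, and $A$ is not prime. If $E\ne D$, apply Proposition \ref{countable} when $E$ is countable, and Propositions \ref{Aprime}, \ref{necessary} and \ref{sufficient} when it is not.
\end{proof}

\section{Prime non-primitive algebras}

We close with some consequences. The first says that, for Kaplansky's question, the algebras found in \cite{ABR} already account for everything that separated graphs can produce.

\begin{cor}
A prime, non-primitive, von Neumann regular Leavitt path algebra of a separated graph is Morita equivalent to the Leavitt path algebra of an ordinary graph.
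\end{cor}

\begin{proof}
Contract the graph. If the core is nonempty, it is $D$, by Theorem \ref{prime} and Theorem A. The prime corner $B$ then has the nonzero central non-unit $(x-y)^2$. But the center of a unital prime regular ring is a field.
\end{proof}

\begin{cor}
If every class of a separated graph $(E,C)$ is countable, then $L_K(E,C)$ is primitive if and only if $C^*(E,C)$ is primitive. In particular, for $2\le m\le n$ the Leavitt algebra $L_K(m,n)$ and the Brown--McClanahan algebra $U^{\rm nc}_{m,n}$ are primitive.
\end{cor}

\begin{proof}
Contract the graph. The case of empty core is \cite{ABR,AT}. In a connected core with countable classes, each vertex $w$ has at most $d(w)+\aleph_0$ neighbors. If the Hub Property failed, the count in Proposition \ref{necessary}, applied to vertices in place of vectors, would give $|H|<\kappa$. Then $S=H$ would witness the property after all. So Theorems A and B give the first statement.

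The two named algebras are corners of the algebras of the graph with two vertices $v,w$ and two classes, of $m$ and $n$ edges, from $v$ to $w$ \cite{AG1,AG2}.
\end{proof}

The countability of the classes cannot be dropped.

\begin{cor}
For each uncountable cardinal $\kappa$ there is a separated graph with $\kappa$ edges such that $L_K(E,C)$ is primitive for every $K$, while $C^*(E,C)$ is prime but not primitive. In particular, the full unital free product
$$(c_0(\kappa)+\mathbb C1)*_{\mathbb C}\mathbb C^2$$
is prime but not primitive.
\end{cor}

\begin{proof}
Let $v$ emit one class of $\kappa$ edges and one class of two edges, all ending at distinct sinks. Condition (ii) holds. The Hub Property fails, because $d(w)\le2$ for every vertex $w$. Now apply Theorems A and B.

The full corner $vAv$ is generated by $v$ and the projections $ee^*$. Any representation of the displayed free product gives a representation of the graph, with the ranges of the corresponding projections placed at the sinks. So $vAv$ is that free product.
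\end{proof}

The primeness of this particular free product can also be deduced from \cite{DT} by a direct limit argument. If the $\kappa$ edges in the example are instead given one common range, then that range has $d(w)=\kappa$, and the $C^*$-algebra becomes primitive.

\begin{rem}
Theorem A also decides primitivity for the Cohn and Cohn--Leavitt algebras of \cite{AG1}, in which the relation $v=\sum_{e\in Z}ee^*$ is omitted for some finite classes $Z$. Add to each such class a new edge ending at a new sink, and declare this edge special. Comparing the bases of \cite[Theorem 2.7]{AG1} shows that the Cohn--Leavitt algebra is the full corner, at the old vertices, of the Leavitt path algebra of the enlarged separated graph.
\end{rem}

\end{document}
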